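\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\dist{\operatorname{dist}}
\def\Log{\operatorname{Log}}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\G{\mathcal G}
\def\N{\mathcal N}
\def\eps{\varepsilon}

\begin{document}
\title{Ergodic decompositions of escaping exponential maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that an exponential map whose singular value tends to infinity can have any finite or countable number of ergodic components of positive area, with prescribed periods, and with or without a non-atomic remainder. We also show that the ergodic escaping parameters, whose existence was proved by Cui and Wang, have Hausdorff dimension $1$ and packing dimension $2$ near every bifurcation parameter.
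\end{abstract}

\section{Introduction and main results}

We study the measurable dynamics of the exponential maps
\[
f_\lambda(z)=\lambda e^z,\quad \lambda\in\C\setminus\{0\}.
\]
The map $f_\lambda$ and the parameter $\lambda$ are called \emph{escaping} if $f_\lambda^n(0)\to\infty$. The bifurcation locus $\mathcal B$ consists of the parameters near which the functions $\lambda\mapsto f^n_\lambda(0)$ do not form a normal family.

Subsets of the dynamical plane are measurable and are considered modulo sets of area zero. A set $A$ is \emph{invariant} if $f_\lambda^{-1}(A)=A$. An \emph{atom} is an ergodic component of positive area, that is, an invariant set of positive area which is not a disjoint union of two such sets. Thus $f_\lambda$ is \emph{ergodic} if $\C$ is an atom. A \emph{tail set} is a set which, for every $n$, has the form $f_\lambda^{-n}(A_n)$. The map is \emph{exact} if every tail set has zero or full measure, and \emph{recurrent} if almost every point of every set returns to that set infinitely often. An atom has \emph{period} $p$ if it is a disjoint union of $p$ sets which are permuted cyclically by $f_\lambda$ and on each of which $f_\lambda^p$ is exact.

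Two extreme behaviours of escaping maps are known. Lyubich \cite{Lyu} proved that $e^z$ has no atom. Cui and Wang \cite{CW} constructed ergodic escaping maps and showed that they are dense in $\mathcal B$. More recently, Cui, Huang and Wang \cite{CHW} showed that slowly escaping maps can be recurrent and can be non-recurrent. We know of no earlier example between the two extremes.

Up to isomorphism, the algebra of invariant sets is determined by the number of its atoms and by whether they cover the plane. Our main result shows that these data can be chosen freely. Throughout, $\Lambda$ is an arbitrary open set of parameters meeting $\mathcal B$.

\begin{theorem}\label{thm1}
Let $(p_a)_{a\in\mathcal A}$ be a non-empty, finite or countable family of positive integers. There is an escaping parameter $\lambda\in\Lambda$ such that the atoms of $f_\lambda$ can be listed as $(\Omega_a)_{a\in\mathcal A}$, where $\Omega_a$ has period $p_a$. One may also prescribe whether $\C\setminus\bigcup_a\Omega_a$ has zero or positive area. In either case, the set of such parameters has Hausdorff dimension exactly $1$.
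\end{theorem}

One atom covering the plane gives the theorems of \cite{CW}. Period $1$ strengthens ergodicity to exactness, while period $2$ gives an ergodic map whose second iterate is not ergodic. The maps that we construct are non-recurrent, so they also answer \cite[Question 2]{CHW}.

The idea of the proof is to compare the real parts of a typical orbit with a Markov chain on $\Z$ which depends only on the numbers $|f^n_\lambda(0)|$. Under a mild growth condition, this gives a necessary and sufficient condition for ergodicity (Proposition \ref{crit}).

In our examples, $|f^n_\lambda(0)|$ follows a staircase whose steps are coloured by $\mathcal A$. A typical orbit passes close to $0$ again and again, and each time it follows the singular orbit up to some step. The heights are arranged so that it eventually uses steps of one colour only. Since the steps are long, it forgets everything else about its past, except for the time modulo $p_a$.

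\medskip

The case of no atoms is the largest one. The next result extends Lyubich's theorem to the maps satisfying the \emph{parabola condition}
\begin{equation}\label{par}
\re f_\lambda^n(0)\ge |f_\lambda^n(0)|^\delta\quad\text{for some $\delta>0$ and all large $n$.}
\end{equation}
Hemke \cite{Hem} proved that escaping maps satisfying \eqref{par} are non-recurrent; see also \cite{Rees,UZ}.

\begin{theorem}\label{thm2}
An escaping map satisfying \eqref{par} has no atom. The escaping parameters in $\Lambda$ which satisfy \eqref{par} have Hausdorff dimension $2$, and those which do not have Hausdorff dimension at most $1$.
\end{theorem}

The value $2$ goes back to Qiu \cite{Qiu}. Finally, we determine the size of the set which \cite{CW} shows to be dense.

\begin{theorem}\label{thm3}
The ergodic escaping parameters in $\Lambda$ form a set of Hausdorff dimension $1$ and packing dimension $2$. The same holds for the escaping parameters in $\Lambda$ for which $f_\lambda$ is recurrent and exact.
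\end{theorem}

\section{Construction}

We write $\lambda=e^\kappa$ and work with the conjugate map $F(z)=F_\kappa(z)=e^z+\kappa$.

\smallskip
\noindent\emph{Notation}. Put
\[
\zeta_n(\kappa)=F_\kappa^n(\kappa),\qquad x_n=\re\zeta_n=\log|f_\lambda^{n+1}(0)|,\qquad L_n=x_0+\dots+x_{n-1},\quad L_0=0,
\]
and let $\mathcal P$ be the closure of $\{\zeta_n:n\ge0\}$. Then $|(F^n)'(\kappa)|=e^{L_n}$, and $\kappa$ is escaping if and only if $x_n\to+\infty$. Condition \eqref{par} is equivalent to $x_n\ge e^{\delta x_{n-1}}$ for some $\delta>0$ and all large $n$. We write $D(z,r)$ for the open disk, $\Log$ for the principal logarithm, $E_k$ for the $k$-th iterate of $\exp$, and $\log^*t=\min\{k\ge1:E_k(1)\ge t\}$. Distances between measures are in total variation.

We use the following known results.
\begin{itemize}
\item[(F1)] If $\kappa$ is escaping, the Julia set is $\C$ \cite[Corollary 1]{BR} and the set of points tending to $\infty$ has zero area \cite[Section 7]{EL}. Moreover, if $D$ is a disk and $K\not\ni\kappa$ is compact, then $F^n(D)\supset K$ for all large $n$ \cite[Lemma 2.2]{Bak}.
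\item[(F2)] If $\mathcal P$ is a compact hyperbolic repelling set, then $F$ is recurrent and ergodic, so almost every orbit is dense \cite{GKS}; see also \cite{Dob}.
\item[(F3)] Either $F$ is recurrent, or almost every orbit in the Julia set accumulates only on $\mathcal P\cup\{\infty\}$ \cite{Bock}.
\end{itemize}

\subsection{Some lemmas on parameters}

The constructions here are related to those in \cite{Qiu,BBS} and \cite[Theorem 3]{CHW}. Dimension estimates of the same kind in the dynamical plane are in \cite{Six,BK}.

Let $V$ be a disk of radius at most $1$, centred at a logarithm of a point of $\mathcal B$, with $e^V\subset\Lambda$. Fix $X$ large in terms of $V$.

\begin{definition}
Let $\re c\ge X$. An $n$-box with centre $c$ is a domain $W\subset V$ which $\zeta_n$ maps conformally onto $D(c,10)$, with $|\zeta_n'|\ge1$ on $W$. Its core is the preimage of $\overline D(c,5)$ in $W$.
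\end{definition}

The family $(\zeta_n)$ is not normal in $V$. By the Ahlfors five islands theorem \cite{Ber}, some $\zeta_N$ maps a subdomain of $V$ conformally onto one of the disks $D(X+50il,20)$, $1\le l\le5$. Cauchy's estimate for the inverse map then gives an $N$-box whose centre has real part $X$. We call it the \emph{initial box}.

\begin{lemma}\label{child}
Let $W$ be an $n$-box with centre $c$, and let $y=\re c$. Then $|\zeta_{n+1}'|\asymp e^y|\zeta_n'|$ on $W$. If $X\le\re c'\le e^y$ and $e^y\le\im c'\le2e^y$, the core of $W$ contains an $(n+1)$-box with centre $c'$.
\end{lemma}

\begin{proof}
The first claim follows from $\zeta_{n+1}'=e^{\zeta_n}\zeta_n'+1$. Let $\psi:D(c,10)\to W$ be the inverse of $\zeta_n$. Choose $\omega$ with $e^\omega=c'$ and $|\im(\omega-c)|\le\pi$, so that $|\omega-c|<4$. For $v\in D(c',10)$, the map
\[
w\mapsto\omega+\Log\frac{v-\psi(w)}{c'}
\]
is a contraction of $\overline D(\omega,1)$ into itself. Its fixed point $w(v)$ is holomorphic in $v$, and $\zeta_{n+1}(\psi(w(v)))=v$. The image of $\psi\circ w$ is the required box.
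\end{proof}

We call the boxes given by this lemma \emph{children} of $W$. A \emph{thin step to $y'\in[X,e^y]$} selects one child for each allowed centre in $y'+30i\Z$. A \emph{thick step} selects one for each allowed centre $c'\in30(\Z+i\Z)$ with $\re c'\ge e^y/2$. The selected children are disjoint, and their number is $\asymp e^{y}$ or $\asymp e^{2y}$, respectively.

Starting with the initial box, apply a step to every box obtained. The \emph{limit set} $K$ is the compact set of parameters which lie in a selected $n$-box $W_n$ for every $n\ge N$. For $\kappa\in K$ let $y_n$ be the real part of the centre of $W_n$. Then $|x_n-y_n|\le5$. Put $\hat S_n=y_N+\dots+y_{n-1}$.

\begin{lemma}\label{lower}
Suppose that $y_n\to\infty$ for every $\kappa\in K$. Then $\dim_HK\ge1$. If all steps are thick, then $\dim_HK=2$. If for every $\kappa\in K$ thick steps are applied to $W_n$ along a sequence of times with $\hat S_n/y_n\to0$, then $\dim_PK=2$.
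\end{lemma}

\begin{proof}
Let $\mu$ be the probability measure on $K$ which divides the mass of each box equally among its selected children. Fix $\kappa\in K$. By Koebe's theorem there is an absolute constant $c_0$ such that, with $r_n=c_0/|\zeta_n'(\kappa)|$, we have $D(\kappa,r_n)\subset W_n$ and $|\zeta_n'|\asymp1/r_n$ on this disk. By Lemma \ref{child}, $r_n/r_{n+1}\asymp e^{y_n}$. Hence $r_n=e^{-\hat S_n+O(n)}$, and $n=o(\hat S_n)$.

Let $r_{n+1}\le r<r_n$. Put $b=1$ or $b=2$ according as the step at $W_n$ is thin or thick. The set $\zeta_{n+1}(D(\kappa,r))$ has diameter $O(r/r_{n+1})$, so $D(\kappa,r)$ meets $O((r/r_{n+1})^b)$ selected children. Therefore
\[
\mu(D(\kappa,r))=O\big((r/r_n)^b\mu(W_n)\big).
\]
We always have $\mu(W_n)\le r_ne^{O(n)}$, so $\mu(D(\kappa,r))\le r^{1-o(1)}$. If all steps are thick, then $\mu(W_n)\le r_n^2e^{O(n)}$, so $\mu(D(\kappa,r))\le r^{2-o(1)}$. Under the last hypothesis, $\mu(D(\kappa,r_{n+1}))=O(e^{-2y_n})\le r_{n+1}^{2-o(1)}$ along the given times. The claims follow because pointwise lower bounds for the lower and upper local dimensions of $\mu$ bound $\dim_HK$ and $\dim_PK$, respectively, from below \cite[Proposition 2.3]{Fal}.
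\end{proof}

The covering in the next proof adapts an idea of Karpi\'nska \cite{Kar}, which was used in parameter space in \cite{BBS}. The first half of the proof is a version of the principle that tangencies with a holomorphic lamination are isolated; compare \cite{BLS}.

\begin{lemma}\label{upper}
The escaping parameters which violate \eqref{par} have Hausdorff dimension at most $1$.
\end{lemma}

\begin{proof}
Let $Z_N$ be the set of escaping $\kappa$ with $|\zeta_n'(\kappa)|\le1$ for all $n\ge N$. We first show that each $\kappa_0\in Z_N$ is isolated in $Z_N$. For this we may increase $N$.

Let $D$ be a disk centred at $\kappa_0$ which contains the non-escaping parameter $-2$. If $N$ is large, $n\ge N$ and $\kappa\in D$, then
\[
v\mapsto\zeta_n(\kappa_0)+\Log\frac{v-\kappa}{\zeta_{n+1}(\kappa_0)-\kappa_0}
\]
is a branch of $F_\kappa^{-1}$ contracting $\overline D(\zeta_{n+1}(\kappa_0),1)$ into $\overline D(\zeta_n(\kappa_0),1)$. Composing these branches gives holomorphic functions $z_n$ on $D$ with
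\[
z_{n+1}=e^{z_n}+\kappa,\qquad |z_n-\zeta_n(\kappa_0)|\le1,\qquad z_n(\kappa_0)=\zeta_n(\kappa_0).
\]
Put $g_n=\zeta_n-z_n$. Then $g_N(\kappa_0)=0$ and $g_N(-2)\ne0$. So, for small $\rho=|\kappa-\kappa_0|>0$, we have $|g_N'/g_N|\ge1/(2\rho)$ and $\log(1/|g_N|)\asymp\log(1/\rho)$. Moreover,
\[
g_{n+1}=e^{z_n}(e^{g_n}-1),\qquad \frac{g_{n+1}'}{g_{n+1}}=z_n'+\frac{g_n}{1-e^{-g_n}}\cdot\frac{g_n'}{g_n},
\]
and the $z_n'$ are uniformly bounded near $\kappa_0$. As long as $|g_n|\le1/10$, we have $|g_{n+1}|\ge2|g_n|$ and $|g_n/(1-e^{-g_n})|\ge1-|g_n|$. At the first $n$ with $|g_n|>1/10$ we therefore have $n-N=O(\log(1/\rho))$ and
\[
|g_n'/g_n|\ge1/(4\rho)-O(\log(1/\rho)).
\]
Hence $|\zeta_n'(\kappa)|>1$ if $\rho$ is small. Thus $Z_N$ is discrete and $\bigcup_NZ_N$ is countable.

Fix $0<\delta<1$. The remaining escaping parameters which violate \eqref{par} are covered by countably many sets
\[
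Z=\{\kappa\in D: x_n\ge Q\text{ for all }n\ge N,\ \ x_n\le e^{\delta x_{n-1}/2}\text{ for infinitely many }n\}.
\]
Here $Q$ is an integer, as large as we wish, and $D\subset D(0,e^Q)$ is a disk on which $|\zeta_N(\kappa)-\zeta_N(\kappa')|\ge|\kappa-\kappa'|$.

Sort the points of $Z$ according to the unit lattice squares containing $\zeta_N,\dots,\zeta_n$, and put $k_l=\lfloor x_l\rfloor$. For $\kappa,\kappa'$ in one class, induction gives
\[
|\zeta_{l+1}(\kappa)-\zeta_{l+1}(\kappa')|\ge C^{-1}e^{k_l}|\zeta_l(\kappa)-\zeta_l(\kappa')|\ge|\kappa-\kappa'|\qquad(N\le l<n)
\]
with an absolute constant $C$. So a class has diameter $O(\prod_{N\le l<n}Ce^{-k_l})$. For given $k_N,\dots,k_n$ there are $O(\prod_{N\le l<n}Ce^{k_l})$ classes. The sum of $\operatorname{diam}^{1+\delta}$ over the classes with $k_n\le e^{\delta(k_{n-1}+1)/2}$ is thus
\[
O\Big(\Big(C^3\sum_{k\ge Q}e^{-\delta k/2}\Big)^{n-N}\Big)=O(2^{-n})
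\]
if $Q$ is large. Every point of $Z$ lies in such a class for infinitely many $n$, so $\dim_HZ\le1+\delta$.
\end{proof}

\subsection{Some lemmas on typical orbits}

In this subsection $\kappa$ is escaping, and implied constants may depend on $\kappa$. Every left half-plane contains only finitely many points of $\mathcal P$.

A tail set $A_0$ determines a \emph{tail sequence} $(A_\tau)_{\tau\ge0}$ with $A_\tau=F^{-1}(A_{\tau+1})$. All these sets are $2\pi i$-periodic. For $m\in\Z$ let $S_m=\{m\le\re z<m+1\}$, and let $\nu_m$ be normalized area on $S_m/2\pi i\Z$.

We shall use the following standard observation.
\begin{itemize}
\item[(D)] If $z$ is a density point of $A$, $\tau_i\to\infty$ and $D(F^{\tau_i}(z),2r_i)\cap\mathcal P=\emptyset$, then the density of $F^{\tau_i}(A)$ in $D(F^{\tau_i}(z),r_i)$ tends to $1$.
\end{itemize}
Indeed, the latter disks pull back to neighbourhoods of $z$ with bounded distortion. These neighbourhoods shrink to $z$, since otherwise infinitely many $F^{\tau_i}$ would omit $\zeta_1$ on a fixed disk, contrary to (F1).

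\begin{lemma}\label{dens}
\begin{itemize}
\item[(i)] For almost every $z$, $\liminf_\tau\re F^\tau(z)=-\infty$.
\item[(ii)] Let $(A_\tau)$ be a tail sequence. For almost every $z$ we have $\nu_m(A_\tau)\to1_{A_0}(z)$ along every sequence of times $\tau$ with $m=\lfloor\re F^\tau(z)\rfloor\to-\infty$.
\item[(iii)] Let $A$ be invariant and of positive area, and let $\mathcal M$ have density one in the negative integers. Then $\nu_m(A)\to1$ along some sequence $m\to-\infty$ in $\mathcal M$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that (i) fails. By (F1), for some $b$ the set $Z$ of non-escaping points whose orbits stay in $\{\re z\ge-b\}$ has a density point $z\in Z$. We claim that some subsequence of the orbit of $z$ has bounded real parts and stays at a positive distance from $\mathcal P$.

Otherwise every subsequence with bounded real parts accumulates at a point of $\mathcal P$. Since $z$ does not escape, there is then a least $l$ such that $F^{\tau_i}(z)\to\zeta_l$ along some subsequence. The points $F^{\tau_i-1}(z)$ have bounded real parts, so they accumulate at some $\zeta_{l'}$. Then $\zeta_{l'+1}=\zeta_l$, so $l'=l-1$. This contradiction proves the claim.

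The set $Z$ is forward invariant and $2\pi i$-periodic. By the claim and (D), it has full measure in some disk. This contradicts (F1) and proves (i).

For (ii), apply (D) with $r_i=10$ to $A_0$ and to its complement. For (iii), take a density point of $A$ with $t_i=-\re F^{\tau_i}(z)\to\infty$, and apply (D) with $r_i=t_i/3$. By periodicity, the average of $\nu_m(A)$ over $|m+t_i|\le t_i/10$ tends to $1$. The proportion of these $m$ which lie in $\mathcal M$ also tends to $1$.
\end{proof}

Fix an integer $m_0$ so large that $x_n>2-m_0$ for all $n$, and that for each integer $m<-m_0$ there is a unique $n\ge1$ with $L_{n-1}\le-m<L_n$. For such $m$ put
\[
n(m)=n,\qquad s(m)=L_n+m,\qquad d(m)=\min\{L_n+m,\,-m-L_{n-1}\}.
\]
For $m\ge-m_0$ put $n(m)=0$ and $s(m)=d(m)=m$. Note that $d(m)\le s(m)$. Since $x_n\to\infty$, we have $d(m)\to\infty$ along a set of negative integers of density one.

Let $\xi\in[0,1]$ and $\theta\in[0,2\pi]$ be independent and uniformly distributed. Define transition probabilities on $\Z$ by
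\begin{equation}\label{chain}
q(m,m')=\operatorname{Prob}\big(\lfloor x_{n(m)}+e^{s(m)+\xi}\cos\theta\rfloor=m'\big).
\end{equation}
Let $\PP_m$ be the law of the resulting Markov chain $(M_j)_{j\ge0}$ with $M_0=m$. The variable $e^\xi\cos\theta$ is symmetric, and its density is the real marginal of $(2\pi|v|^2)^{-1}1_{\{1\le|v|<e\}}$, which has bounded variation. Hence, if $s=s(m)$ is large,
\begin{gather}
|M_1-x_{n(m)}|\le3e^s,\qquad M_1\ge-3e^s,\label{range}\\
q(m,m')=O(e^{-s}),\qquad\sum_{m'}|q(m,m'+1)-q(m,m')|=O(e^{-s}).\label{smooth}
\end{gather}
For the same reason, deleting $x_{n(m)}$ from \eqref{chain} changes $q(m,\cdot)$ by $O(|x_{n(m)}|e^{-s})$.

Fix $d_0$ large. On $S_m$ put $G=F^{n(m)+1}$ if $d(m)\ge d_0$, and $G=F$ otherwise. Following orbits along the singular orbit in this way goes back to Lyubich \cite{Lyu} and Rees \cite{Rees}.

\begin{lemma}\label{step}
Let $d(m)\ge d_0$. For $z\in S_m$, the points $F(z),\dots,F^{n(m)}(z)$ have real part greater than $-m_0$. Moreover, as measures on $\C/2\pi i\Z$,
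\[
\Big\|G_*\nu_m-\sum_{m'}q(m,m')\nu_{m'}\Big\|=O(e^{-d(m)}).
\]
\end{lemma}

\begin{proof}
Write $n,s,d$ for $n(m),s(m),d(m)$, and suppose first that $n\ge1$. For $|w|\le e^{m+1}$ put $w_l=F^l(\kappa+w)-\zeta_l$. Then $w_{l+1}=e^{\zeta_l}(e^{w_l}-1)$. Since $x_l\to\infty$,
\[
\sum_{l<n}e^{L_l}|w|=O(e^{L_{n-1}+m})=O(e^{-d}).
\]
Induction on $l\le n$ now gives $w_l=(F^l)'(\kappa)\,w\,(1+O(e^{-d}))$ and $\sum_{l<n}|w_l|=O(e^{-d})$. Taking $w=e^z$ proves the first claim. We also get
\[
\frac{dw_n}{dw}=(F^n)'(\kappa)\exp\Big(\sum_{l<n}w_l\Big)=(F^n)'(\kappa)\big(1+O(e^{-d})\big),
\]
so $w\mapsto w_n$ is injective. These formulas for $w_n$ and its derivative are trivial if $n=0$.

The image of $\nu_m$ under $w=e^z$ has density $(2\pi|w|^2)^{-1}$ on $e^m\le|w|<e^{m+1}$, and $G(z)=\zeta_n+w_n$. So the density of $G_*\nu_m$ in the plane is within $O(e^{-d})$, in $L^1$, of
\[
\gamma(v)=(2\pi|v-\zeta_n|^2)^{-1}\,1_{\{e^s\le|v-\zeta_n|<e^{s+1}\}}.
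\]
Bounded translations change $\gamma$ by $O(e^{-s})$ in $L^1$. Hence so does averaging over the rectangles $[m',m'+1)\times[2\pi l,2\pi(l+1))$. The averaged density projects to $\sum q(m,m')\nu_{m'}$.
\end{proof}

The \emph{itinerary} of $z$ is the sequence $m_j=\lfloor\re G^j(z)\rfloor$. We write $G^j(z)=F^{\tau_j}(z)$. By Lemma \ref{step}, $G$ skips only points with real part greater than $-m_0$, and there $G=F$. This has two consequences. First, the $G$-orbits of $z$ and $F(z)$ merge, so a shift-invariant property of itineraries defines an invariant set. Second, every visit of the $F$-orbit to $\{\re z<-m_0\}$ occurs at one of the times $\tau_j$.

We shall need the growth condition
\begin{equation}\label{H}
x_n\ge(\log L_n)^2\quad\text{for all large }n.
\end{equation}

\begin{lemma}\label{transfer}
Assume \eqref{H}, and let $d(m)$ be large.
\begin{itemize}
\item[(i)] With $\PP_m$-probability $1-O(1/d(m))$, we have $d(M_{j+1})\ge2s(M_j)$ for all $j$.
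\item[(ii)] The law of the itinerary under $\nu_m$ is within $O(1/d(m))$ of $\PP_m$.
\item[(iii)] If $\mathcal X\subset\Z^{\mathbb N}$ is a shift-invariant Borel set and $\PP_m(\mathcal X)\to1$ as $d(m)\to\infty$, then almost every point has its itinerary in $\mathcal X$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $s=s(m)$. By \eqref{H}, only $O(e^s/s^2)$ of the numbers $L_n$ are at most $4e^s$. So there are $O(e^s/s)$ integers $m'\ge-3e^s$ with $d(m')<2s$. By \eqref{range} and \eqref{smooth},
\[
\PP_m(d(M_1)<2s)=O(1/s).
\]
Until this event occurs, $d(M_j)$ at least doubles at each step. Summing gives (i).

Let $\eta_k(t)$ be the supremum, over $m$ with $d(m)\ge t$, of the distance between the two laws of the terms with indices $0,\dots,k$. Then $\eta_0=0$. Lemma \ref{step} and the last display give $\eta_{k+1}(t)\le O(1/t)+\eta_k(2t)$. Hence $\eta_k(t)=O(1/t)$ uniformly in $k$, which proves (ii).

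In (iii), the exceptional set $A$ is invariant, and $\nu_m(A)\to0$ as $d(m)\to\infty$ by (ii). It has zero area by Lemma \ref{dens}(iii).
\end{proof}

In particular, \eqref{H} implies $d(m_j)\to\infty$ almost everywhere. So almost every orbit visits $S_{-m_0-1}$ only finitely often, and $F$ is not recurrent. We also obtain a criterion which involves only the moduli $|f_\lambda^n(0)|$.

\begin{proposition}\label{crit}
Assume \eqref{H}. Then $F$ is ergodic if and only if every bounded solution $h:\Z\to\mathbb R$ of $h(m)=\sum_{m'}q(m,m')h(m')$ has a limit as $d(m)\to\infty$.
\end{proposition}

\begin{proof}
By martingale convergence, a bounded solution $h(m)$ is the $\PP_m$-expectation of $\limsup_jh(M_j)$. If $F$ is ergodic, the invariant function $\limsup_jh(m_j)$ equals a constant $c$ almost everywhere. Lemma \ref{transfer}(ii) then gives $h(m)\to c$.

Conversely, let $A$ be invariant. By Lemma \ref{dens}(i) and (ii), $A$ is the set of points with itinerary in a certain shift-invariant Borel set $\mathcal X$. The function $h(m)=\PP_m(\mathcal X)$ is a bounded solution, and $h(m)=\nu_m(A)+O(1/d(m))$. If it has a limit, Lemma \ref{dens}(iii) shows that $A$ or its complement has zero area.
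\end{proof}

\subsection{Absence of atoms}

Call a set $\Xi\subset\mathbb R$ \emph{sparse} if it has $O(\log^*t)$ points in $(-\infty,t]$. The next proof shows that an orbit remembers its past if $n(m_j)$ takes few values.

\begin{lemma}\label{noatom}
Assume \eqref{H}. Let $\N$ be a set of non-negative integers such that $0\in\N$ and $\{L_n:n\in\N\}$ is sparse. Then the invariant set
\[
\Omega=\{z: n(m_j)\in\N\text{ for all large }j\}
\]
contains no atom.
\end{lemma}

\begin{proof}
By \eqref{H}, the set $\Xi=\{L_n:n\in\N\}\cup\{x_n:n\in\N\}$ is sparse. Write $s_j=s(m_j)$, and let $\Xi'$ be any fixed sparse set. We claim that for almost every $z\in\Omega$ there is $c>0$ such that, for large $j$,
\begin{equation}\label{two}
s_j\ge c\,2^j,\qquad \dist(s_{j+1},\Xi)\le3e^{s_j},\qquad \dist(s_{j+1},\Xi')\ge c\,j^{-4}e^{s_j}.
\end{equation}
This property is shift-invariant. By Lemma \ref{transfer}(iii), it suffices to prove it $\PP_m$-almost surely for paths which satisfy Lemma \ref{transfer}(i) and have $n(M_j)\in\N$ for all large $j$. In doing so we write $s_j=s(M_j)$ and $n_j=n(M_j)$.

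The first inequality is clear. The second follows from \eqref{range}: if $n_{j+1}=0$, then $s_{j+1}=M_{j+1}$ is within $3e^{s_j}$ of $x_{n_j}$, and otherwise $|s_{j+1}-L_{n_{j+1}}|=|M_{j+1}|\le3e^{s_j}$.

For the third, use $x_{n+1}\le e^{x_n}+|\kappa|$. It shows that $L_{n(m)}$, $s(m)$ and every possible successor of $m$ are at most $E_3(|m|+C)$ in modulus. So $\log^*|M_j|$, $\log^*s_j$ and $\log^*L_{n_j}$ are $O(j)$, with constants depending on the starting point but not on the path. There are thus $O(j)$ possible values of $n_{j+1}\in\N$, and $O(j)$ relevant points of $\Xi'$. Since $s_{j+1}=L_{n_{j+1}}+M_{j+1}$, the event
\[
n_{j+1}\in\N,\qquad\dist(s_{j+1},\Xi')<j^{-4}e^{s_j}
\]
confines $M_{j+1}$ to $O(j^2)$ intervals of length $2j^{-4}e^{s_j}$. On $\{s_j\ge2^j\}$ its conditional probability given $M_j$ is $O(j^{-2})$, by \eqref{smooth}. The Borel--Cantelli lemma proves the claim.

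Put $\Pi(\sigma)=\log\dist(\sigma,\Xi)$. By \eqref{two} with $\Xi'=\Xi$, for almost every $z\in\Omega$ and large $j$ we have
\[
|\Pi(s_{j+1})-s_j|\le5\log j.
\]
Let $I_j=[s_j-6\log j,\,s_j+6\log j]$. For large $j$, the distance from $I_{j+1}$ to $\Xi$ exceeds $j$. So $\Pi$ is $(1/j)$-Lipschitz on $I_{j+1}$ and maps it into $I_j$. Consequently, for large $j$, the limits
\[
\sigma_j=\lim_{l\to\infty}\Pi^l(s_{j+l})\in I_j
\]
exist and satisfy $\Pi(\sigma_{j+1})=\sigma_j$.

Continue this sequence backwards by applying $\Pi$ as long as the values exceed $1$. Let $\Sigma(z)\subset(1,\infty)$ be the set of all its terms. Since $0=L_0\in\Xi$, we have $\Pi(\sigma)\le\log\sigma$, so $\Sigma(z)$ is sparse. It depends only on the tail of the itinerary, so $\Sigma(F(z))=\Sigma(z)$.

Suppose that $A\subset\Omega$ is an atom. For each rational interval $I$, the set $\{z:\Sigma(z)\cap I\ne\emptyset\}$ is measurable and invariant. Hence $\Sigma(z)$ equals one sparse set $\Sigma_0$ for almost every $z\in A$. For these $z$ we have $\dist(s_j,\Sigma_0)\le6\log j$ for large $j$. This contradicts \eqref{two} with $\Xi'=\Sigma_0$.
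\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Under \eqref{par} we have $L_n=O(x_{n-1})$ and $x_{n+2}\ge e^{x_n}$ for large $n$. So \eqref{H} holds and $\{L_n:n\ge0\}$ is sparse. By Lemma \ref{noatom} there is no atom. If all steps are thick, every parameter in the limit set is escaping and satisfies \eqref{par}. The dimension statements now follow from Lemmas \ref{lower} and \ref{upper}.
\end{proof}

\subsection{The construction and proof of Theorem \ref{thm1}}

The \emph{colours} are the elements of $\mathcal A$. If the complement of the atoms is to have positive area, we add one more colour $*$, with $p_*=1$. Assign to the colours pairwise disjoint non-degenerate intervals $[\alpha_a,\beta_a]\subset(1,2)$ and distinct large integers $k_a$. A \emph{zone} is a pair $(a,k)$ with $k\ge k_a$. For each zone put
\[
T=T_{a,k}=E_k(\alpha_a+2^{-k}),\qquad R=R_{a,k}=E_k(\beta_a-2^{-k}).
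\]
We write $T^+$ and $R^+$ for the numbers belonging to $(a,k+1)$.

The derivative of $\log\log E_k=E_{k-2}$ is at least $e^{k-2}$ on $[1,\infty)$. So $E_k(t+2^{-k-1})\ge E_k(t)^{10}$ for $t\ge1$ and large $k$. If the $k_a$ are large enough, it follows that all the numbers $T$ are large compared with $X$, and that
\begin{equation}\label{zones}
p_a^{10}\le T\le R,\qquad T^+\le\exp(T^{1/10}),\qquad R^+\ge\exp(R^{10}).
\end{equation}
Also $[T^{1/10},R^{10}]\subset E_k([\alpha_a,\beta_a])$. Hence these intervals are pairwise disjoint, and only finitely many of them meet a bounded set. If $T'$ denotes the least of the numbers $T_{b,l}$ exceeding $T$, then
\begin{equation}\label{next}
R^{100}\le T'\le T^+.
\end{equation}

We now prescribe the numbers $y_n$. Start with $y_N=X$, and put $y_{n+1}=y_n+1$ until $T_{\min}=\min T_{a,k}$ is exceeded. At the next index put $\hat L_n=T_{\min}$, and from then on let $\hat L_{n+1}=\hat L_n+y_n$. Say that $n$ \emph{belongs to} the zone $(a,k)$ if $T\le\hat L_n<T'$. In this case put
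\[
y_n=\begin{cases}T^{1/2}&\text{if $p_a$ divides $n+1$,}\\ T^{1/4}&\text{otherwise.}\end{cases}
\]
There is one exception. If $n$ is the second index belonging to a zone of colour $*$, we put $y_n=2R$ and call $n+1$ a \emph{peak time}.

By \eqref{next}, no zone is skipped, and the first index of a zone has $\hat L_n\le T+T^{1/2}$. If $n$ belongs to $(a,k)$, then
\begin{equation}\label{ybound}
T^{1/4}\le y_n\le2R,\qquad y_{n+1}+5\le T'\le\exp(T^{1/10}).
\end{equation}
In particular $X\le y_{n+1}\le e^{y_n}$ and $y_n\to\infty$. So we may take thin steps to these values. By Lemma \ref{lower}, the limit set $K$ has Hausdorff dimension at least $1$. By Theorem \ref{thm2}, the escaping parameters with an atom have Hausdorff dimension at most $1$. It remains to show that every $\kappa\in K$ has the required atoms.

\medskip

Fix $\kappa\in K$. Then $|x_n-y_n|\le5$, so $\kappa$ is escaping and $L_n=\hat L_n+O(n)\sim\hat L_n$. Condition \eqref{H} follows from \eqref{ybound}. From now on we consider only zones for which $T$ is large in terms of $\kappa$. Implied constants do not depend on the zone.

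Let $\N_a=\{0,p_a,2p_a,\dots\}$ for $a\in\mathcal A$, and let $\N_*$ consist of $0$ and the peak times. Put $\eps_{a,k}=T^{-1/10}$ and
\[
\G_{a,k}=\{m\in\Z:\ d(m)\ge T^{1/8},\ \ s(m)\le3R,\ \ x_{n(m)}\le\exp(T^{1/10})\}.
\]
These sets are finite and pairwise disjoint. The set $\G_{a,k}$ contains the integers in $[T,R]$. By \eqref{ybound}, it also contains every $m<-m_0$ such that $n(m)-1$ belongs to $(a,k)$ and $d(m)\ge T^{1/8}$. The corresponding gaps $[L_{n-1},L_n)$ have length at least $T^{1/4}-5$. Hence $\bigcup\G_{a,k}$ has density one in the negative integers.

\begin{lemma}\label{mix}
Let $m\in\G_{a,k}$ and $\eps=\eps_{a,k}$. Under $\PP_m$ the following hold.
\begin{itemize}
\item[(i)] With probability $1-O(\eps)$, we have $M_1\in\G_{a,k+1}$ and $n(M_1)\in\N_a$. Each sign of $M_1$ has probability $\frac12+O(\eps)$.
\item[(ii)] Let $a\ne*$ and $p=p_a$. The law of $(n(M_1),M_2)$, restricted to $\{M_1<0\}$, is within $O(\eps)$ of $\sum_nw_n\,\delta_n\otimes\mu_{k+1}$. Here $\mu_{k+1}$ is a probability measure on $\Z$ which does not depend on $m$, and the weights $w_n\ge0$ satisfy
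\[
\sum_nw_n=\tfrac12+O(\eps),\qquad\sum_{n\in\Z}|w_{n+p}-w_n|=O(\eps).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $s=s(m)\ge T^{1/8}$. By \eqref{zones} and \eqref{range}, both $T^+e^{-s}$ and $|x_{n(m)}|e^{-s}$ are $O(\eps)$, and $|M_1|\le4e^{3R}\le R^+$. By symmetry and \eqref{smooth}, $M_1$ lies in each of the intervals $[2T^+,R^+]$ and $[-R^+,-2T^+]$ with probability $\frac12+O(\eps)$. The integers $m'$ in the first interval lie in $\G_{a,k+1}$ and have $n(m')=0$.

If $a=*$, the peak time $n$ of $(*,k+1)$ satisfies $L_{n-1}\le\frac32T^+$ and $L_n\ge2R^+$. So the integers $m'$ in the second interval lie in $\G_{*,k+1}$ and have $n(m')=n$. This proves (i) for $a=*$.

Let $a\ne*$, and put $\ell=(T^+)^{1/2}$. Consider the multiples $n$ of $p$ for which
\[
J_n=\{m'\in\Z:L_{n-p}\le-m'<L_n\}
\]
meets the second interval. For these, the indices $n-p,\dots,n$ belong to $(a,k+1)$. The last of the $p$ gaps which make up $J_n$ has length $\ell+O(1)$. The others have total length $O(p\ell^{1/2})=O(\eps\ell)$, by \eqref{zones} and \eqref{next}. Hence $\#J_n=\ell(1+O(\eps))$. Moreover, all but $O(\eps\ell)$ points $m'\in J_n$ satisfy $n(m')=n$ and $d(m')\ge\ell^{1/4}$, and therefore lie in $\G_{a,k+1}$.

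Put $w_n=\PP_m(M_1\in J_n)$ for these $n$, and $w_n=0$ otherwise. By \eqref{smooth}, replacing $q(m,\cdot)$ by its mean on each $J_n$ causes a total error $O(\ell e^{-s})=O(\eps)$. This proves (i). Again by \eqref{smooth}, these means are $O(e^{-s})$, and the absolute differences of consecutive means add up to $O(e^{-s})$. Together with $\#J_n=\ell(1+O(\eps))$, this gives $\sum|w_{n+p}-w_n|=O(\eps)$.

Finally, let $M_1$ be uniformly distributed on $J_n$. Up to an error $O(\eps)$, we have $n(M_1)=n$ and
\[
M_2=\lfloor x_n+e^{s(M_1)+\xi}\cos\theta\rfloor,
\]
where $s(M_1)+\xi$ is uniformly distributed on $[0,\ell]$. We have $|x_n|\le2\ell$, and $s(M_1)\ge\ell^{1/4}$ with probability $1-O(\eps)$. So deleting $x_n$ causes an error $O(\eps+\ell\exp(-\ell^{1/4}))=O(\eps)$. Thus (ii) holds with $\mu_{k+1}$ the law of $\lfloor e^{\ell\xi}\cos\theta\rfloor$.
\end{proof}

For each colour $a$, let $\Omega_a$ be the set of points $z$ for which there is $k_0\in\Z$ such that
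\[
m_j\in\G_{a,k_0+j}\quad\text{and}\quad n(m_j)\in\N_a\qquad\text{for all large }j.
\]
These sets are invariant and pairwise disjoint. By \eqref{next}, $\sum_{l\ge k}\eps_{a,l}=O(\eps_{a,k})$. So Lemmas \ref{mix}(i) and \ref{transfer}(ii) give
\[
\nu_m(\Omega_a)=1-O(\eps_{a,k})\qquad(m\in\G_{a,k}).
\]
Hence each $\Omega_a$ has positive area. By Lemma \ref{dens}(iii), the complement of their union has zero area. The set $\{L_n:n\in\N_*\}$ is sparse because $T_{*,k}\ge E_k(1)$. So $\Omega_*$ contains no atom, by Lemma \ref{noatom}.

\medskip

Now fix $a\in\mathcal A$, and write $p=p_a$ and $\eps_k=\eps_{a,k}$. We prove that $\Omega_a$ is an atom of period $p$. Given a tail sequence $(A_\tau)$, put
\[
h(m,\tau)=\nu_m(A_\tau),\qquad H_k(\tau)=\int h(m,\tau)\,d\mu_k(m).
\]
Let $m\in\G_{a,k}$ and $\tau'=\tau+n(m)+1$. Lemma \ref{step} gives
\begin{equation}\label{harm}
h(m,\tau)=\sum_{m'}q(m,m')h(m',\tau')+O(\eps_k).
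\end{equation}
Apply Lemma \ref{step} once more to the negative $m'\in\G_{a,k+1}$, and use Lemma \ref{mix}. We obtain
\begin{equation}\label{key}
h(m,\tau)=\sum_{0<m'\in\G_{a,k+1}}q(m,m')h(m',\tau')+\sum_nw_nH_{k+1}(\tau'+n+1)+O(\eps_k).
\end{equation}
In each sum the weights add up to $\frac12+O(\eps_k)$.

\smallskip
\noindent\emph{$\Omega_a$ is an atom}. Let $A$ be invariant and $A_\tau=A$, so that $h$ and $H_k$ do not depend on $\tau$. Let $u_k$ and $l_k$ be the maximum and the minimum of $h$ on $\G_{a,k}$. The second sum in \eqref{key} equals $\frac12H_{k+1}+O(\eps_k)$ for every $m\in\G_{a,k}$. Therefore
\[
u_k-l_k\le\tfrac12(u_{k+1}-l_{k+1})+O(\eps_k).
\]
Since $0\le u_k-l_k\le1$, iterating this inequality shows that $u_k-l_k\to0$. By \eqref{harm} and Lemma \ref{mix}(i), $u_k\le u_{k+1}+O(\eps_k)$. As $\sum\eps_k<\infty$, the sequence $u_k$ has a limit $c$. Thus $h\to c$ uniformly on $\G_{a,k}$ as $k\to\infty$. By Lemma \ref{dens}(i) and (ii), $1_A=c$ almost everywhere on $\Omega_a$. So $\Omega_a$ is an atom.

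\smallskip
\noindent\emph{The period is $p$}. For a general tail sequence, let $\Delta_k$ be the supremum of $|h(m,\tau+p)-h(m,\tau)|$ over $m\in\G_{a,k}$ and $\tau\ge0$. By \eqref{key} and the bound for $\sum|w_{n+p}-w_n|$,
\[
\Delta_k\le\tfrac12\Delta_{k+1}+O(\eps_k).
\]
Hence $\Delta_k\to0$. Applying Lemma \ref{dens}(i) and (ii) to $(A_\tau)$ and $(A_{\tau+p})$, we get $A_0\cap\Omega_a=A_p\cap\Omega_a$. So every tail set contained in $\Omega_a$ is invariant under $F^p$.

For $z\in\Omega_a$ and large $j$ we have $\tau_{j+1}-\tau_j=n(m_j)+1\equiv1\pmod p$. So the residue $r(z)$ of $\tau_j-(k_0+j)$ modulo $p$ does not depend on $j$ for large $j$. It satisfies $r(F(z))=r(z)-1$. The $p$ level sets of $r$ are thus permuted cyclically.

Let $A$ be a tail set of positive area inside one level set. Then $\bigcup_{0\le l<p}F^{-l}(A)$ is invariant, so it equals $\Omega_a$. The sets in this union lie in different level sets. Hence $A$ is a whole level set, and $F^p$ is exact on it. This proves Theorem \ref{thm1}.\qed

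\subsection{Proof of Theorem \ref{thm3}}

The upper bound for the Hausdorff dimension follows from Theorem \ref{thm2}. It suffices to construct a limit set of recurrent and exact escaping parameters with $\dim_H\ge1$ and $\dim_P=2$. We use the idea of \cite{CW} of inheriting typical behaviour from maps with bounded singular orbit.

Choose $b>10$ such that $x_n>10-b$ on $V$ for all $n\le N$, and put $B=D(-b,1)$. For every parameter in a limit set, $\dist(B,\mathcal P)\ge9$. Let $\mathcal R_k$ be the set of $\kappa\in V$ for which
\[
\operatorname{area}\{z\in D(0,k):F_\kappa^\tau(z)\notin B\text{ for all }\tau\ge k\}<1/k.
\]
By Fatou's lemma, $\mathcal R_k$ is open.

We select boxes in stages, starting with the initial box. At stage $k$ we have finitely many boxes. Let $W$ be one of them, and let $y$ be the real part of its centre. If we continued from $W$ forever with thin steps to $y$, every parameter in the resulting compact limit set would have a compact hyperbolic repelling set $\mathcal P$. By (F2), this limit set lies in $\mathcal R_k$. By compactness, all the cores lie in $\mathcal R_k$ after finitely many such steps. We stop there, take thin steps with $y_{n+1}=e^{y_n}$ until $y_n\ge k\hat S_n$, and then take one thick step. This ends stage $k$.

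The final limit set $K$ lies in $\bigcap_k\mathcal R_k$ and consists of escaping parameters. By Lemma \ref{lower}, $\dim_HK\ge1$ and $\dim_PK=2$. For $\kappa\in K$, almost every orbit visits $B$ infinitely often, so $F$ is recurrent by (F3).

To prove exactness we use an intersection argument, as in \cite{MN}. Let $(C_\tau)$ be a tail sequence such that $C_0$ has positive area. By (D), the density of $C_{\tau_i}$ in $B$ tends to $1$ along some sequence $\tau_i\to\infty$. By (F1), there is $l$ such that $F^l(B)$ and $F^{l+1}(B)$ both contain $B$. These two iterates are Lipschitz on $B$, so the densities of $C_{\tau_i+l}$ and $C_{\tau_i+l+1}$ in $B$ also tend to $1$. Hence $C_\tau\cap C_{\tau+1}$ has positive area for some $\tau$.

For any tail sequence $(A_\tau)$, the sets $C_\tau=A_\tau\setminus A_{\tau+1}$ form a tail sequence with $C_\tau\cap C_{\tau+1}=\emptyset$. So $A_0\subset A_1$, and passing to complements gives $A_0=A_1$. Every tail set is therefore invariant. By (D), an invariant set of positive area has full measure in $B$, so its complement has zero area. Thus $F$ is exact.\qed

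\begin{remark}
Theorems \ref{thm1} and \ref{thm2} determine all possible algebras of invariant sets of escaping maps, and the Hausdorff dimension of the parameters realizing each of them. Some questions remain. We have not determined the packing dimension for the non-ergodic types with an atom, nor which actions on the algebra of tail sets occur besides those described here. It would also be interesting to have a version of Proposition \ref{crit} without \eqref{H}.
\end{remark}

\end{document}
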